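# Anonymous Graph Exploration in Almost Linear Time with Few Pebbles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a mobile agent that must visit every node of an anonymous network and then stop, without any global information. One movable pebble makes this possible in every network. However, for sparse networks with $n$ nodes, all known algorithms using $n^{o(1)}$ pebbles make $n^{2-o(1)}$ moves, even with randomness and unbounded memory.

We show that this quadratic cost is not inherent. For every $\varepsilon>0$, a randomized agent with polylogarithmically many pebbles explores every anonymous network with $m$ edges, and halts, in $O(m^{1+\varepsilon})$ moves. With $m^{o(1)}$ pebbles, $m^{1+o(1)}$ moves suffice. The agent knows nothing about the network and never builds its map. Since $\Omega(m)$ moves are necessary on every network, the exponent is optimal.

## 1 Introduction

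An agent placed in an unknown network often has to explore it before doing anything else. If the nodes have distinct names, a depth-first search visits all of them in $O(m)$ moves and then stops. In an anonymous network the agent cannot tell whether it has seen its current node before. It therefore does not know when to stop, and it may waste most of its moves on ground already covered.

Chalopin, Godard and Naudin [CGN15] proposed to replace global knowledge by help that is local. They gave the agent *binoculars*, which show the subgraph induced by the neighbours of its position. They proved that a network can then be explored with halt exactly when its clique complex has a finite universal cover, and that no computable function bounds the number of moves. They asked for networks that can be explored quickly, and later obtained a linear bound for Weetman graphs [CGN16].

We pursue the same goal, fast exploration with halt and without global knowledge, on all networks at once. Binoculars cannot achieve this, because of long cycles. We use the other classical local aid, a small supply of *pebbles*. With one pebble per node the agent can run a depth-first search. The question is whether a supply much smaller than the network allows anything faster than a random walk. We show that polylogarithmically many pebbles bring the cost close to that of depth-first search.

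## 2 Exploration with Pebbles

### 2.1 The Model

**Mobile Agents.** The network is a finite simple connected graph $G$ with $n$ nodes and $m\ge1$ edges. Nodes have no names. The edges at each node carry arbitrary distinct port numbers. The agent sees the degree of its current node and the port by which it entered. As in [CGN15], it has unbounded memory, and only its *moves* (edge traversals) are counted. It also has private random bits.

**Pebbles.** The agent carries distinguishable pebbles. It sees which pebbles lie on its current node, and it can drop or pick up pebbles there. It cannot jump, so it must walk back to a pebble to recover it. The number of pebbles *used* is the largest number lying on the network at the same time.

### 2.2 The Exploration Problem

An algorithm is an *$\eta$-Exploration algorithm* if, for every graph, port numbering and starting node, with probability at least $1-\eta$ the agent visits every node and then halts. It receives no information about the graph, not even a bound on its size.

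### 2.3 Our Results

**Theorem 1.** *Let $\varepsilon,\eta\in(0,1)$.*

1. *There is an $\eta$-Exploration algorithm that, with probability at least $1-\eta$, makes $O(m^{1+\varepsilon})$ moves and uses $O\big((\log 2m)^{c/\varepsilon}\big)$ pebbles, where $c$ is an absolute constant.*
2. *There is an $\eta$-Exploration algorithm that, with probability at least $1-\eta$, makes $m\cdot2^{O((\log 2m)^{5/6})}$ moves and uses $2^{O((\log 2m)^{5/6})}$ pebbles.*

*The implicit constants depend only on $\varepsilon$ and $\eta$.*

Section 4 shows that pebbles are needed, and that the number of moves is within a factor $m^{\varepsilon}$ (respectively $m^{o(1)}$) of the optimum on every graph.

**Related works.** A deterministic agent can map and explore any anonymous graph in $O(mn)$ moves with one movable pebble [DJMW91]. With a marked homebase, $O(n^3\Delta)$ moves suffice, where $\Delta$ is the maximum degree [CDK10]. An agent with constant memory needs $\Theta(\log\log n)$ pebbles [DHK19]. A random walk covers the graph in $O(mn)$ expected moves [AKLLR79] and a Metropolis walk in $O(n^2\log n)$ [NOSY10], but neither detects that it has finished.

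For $s$-$t$ connectivity, walks launched from $p$ random landmarks give time $\tilde O(m+n^2/p)$ [BKRU94, Kos13]. These algorithms assume direct access to random nodes. Edmonds [Edm98] proved a lower bound of $n^{1+\Omega(1/\log\log n)}$ for randomized jumping automata with very little space. To our knowledge, no algorithm with $n^{2-\Omega(1)}$ moves and $n^{o(1)}$ pebbles was known for anonymous graphs of bounded degree, even when $n$ is given.

Our proof borrows several ideas. Repeatedly replacing a walk by a better connected one is the scheme of [Rei08, RV05]. Lemma 5.1 is a sprinkling argument in the style of [BKRU94, CGGHK17]. Lemma 5.2 adapts the hop-bound analysis of the Thorup–Zwick construction [TZ06, HP19, EN17] to shortcuts that must be visible from both ends. Proposition 5.4 is an argument of Nash type, and Lemma 5.5 uses Khas'minskii's lemma. The new ingredient is a way to apply these tools without names. Each shortcut is computed in a fresh random graph, which the agent samples locally with its pebbles and then discards.

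## 3 Definitions and Notations

Logarithms are in base 2.

### 3.1 Graphs

**Darts and Routes.** A *dart* is a pair consisting of a node and one of its ports. Let $X$ be the set of darts, so $|X|=2m$. The permutation $\sigma$ takes a dart to the next port of the same node, cyclically. The involution $\alpha$ takes it to the other end of its edge. These maps connect $X$.

By keeping a port in memory, the agent can stand on a dart and place a pebble on a dart. A *route* is a sequence of applications of $\sigma,\sigma^{-1},\alpha$. A route of length $\tau$ costs at most $\tau$ moves. The agent records all its routes and can retrace them in either direction.

**Searching a Graph with Names.** In an auxiliary graph, $B(v,d)$ is the ball of radius $d$ around $v$, and $e(v,d)$ is the number of edges with an end in $B(v,d-1)$. We use the following result.

**Proposition 3.1** ([BDLP23]). *There are a constant $c_0$ and a deterministic algorithm* Search *for an agent in an unknown connected graph with port numbers and distinct node names, with the following property. Started at $v$, it visits all of $B(v,d)$ within $c_0\,e(v,d)\log d$ moves, for every $d$ between $2$ and the eccentricity of $v$.*

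We always name the nodes in the order in which Search visits them. Its walk then depends only on the port-numbered graph and on $v$.

### 3.2 Kernels

A *kernel* is a symmetric stochastic matrix $P$ indexed by $X$. We write $P(S,S')=\sum_{x\in S,\,y\in S'}P(x,y)$. Inner products and norms use counting measure. The *energy* of $f:X\to\mathbb R$ is
$$\mathcal D_P(f)=\langle f,(I-P)f\rangle=\tfrac12\sum_{x,y}P(x,y)\,(f(x)-f(y))^2 .$$
Composing $f$ with an $L$-Lipschitz function multiplies its energy by at most $L^2$.

**Definition 3.2.** A kernel $P$ is *good at scale $N$* if it is positive semidefinite and

- **(spread)** $P(x,y)\le 1/N$ for all $x,y$;
- **(cut)** $P(S,X\setminus S)\ge N/128$ whenever $|S|\ge N/2$ and $|X\setminus S|\ge N/2$.

The kernel $P_0=\frac12I+\frac18(\sigma+\sigma^{-1})+\frac14\alpha$ is good at scale 1.

### 3.3 Poisson Processes

A Poisson process of intensity $\nu$ places an independent Poisson number of points, with mean $\nu(x)$, on each dart $x$. In formulas a point stands for its dart, and sums over points count multiplicities. Besides thinning and superposition, we use the following standard facts [LP17].

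- **(F1)** A Poisson or binomial variable with mean at most $\mu$ exceeds $3\mu$ with probability at most $e^{-\mu}$.
- **(F2)** $\mathbb E\exp\sum_a g(a)=\exp\sum_x\nu(x)(e^{g(x)}-1)$, where $a$ ranges over the points.
- **(F3)** (Mecke's formula.) The expectation of a sum over ordered tuples of distinct points is obtained by adding points at fixed darts, taking the expectation, and summing over those darts with weights $\nu$.
- **(F4)** The total variation distance between two Poisson laws is at most the difference of their means.

## 4 Impossibility Result and Lower Bound

**Proposition 4.1.** *For $\eta<1/2$, no $\eta$-Exploration algorithm exists without pebbles, even with binoculars. With any number of pebbles, an $\eta$-Exploration algorithm without binoculars makes at least $(1-\eta)m$ moves in expectation on every graph.*

*Proof.* The first statement is the lifting argument of [CGN15]. On the cycle $C_4$, with ports numbered consistently clockwise, the agent halts within some number $t$ of moves with probability greater than $1/2$. It behaves identically on $C_{4t+4}$, and so halts there too early.

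For the second statement, subdivide an edge $e$ of $G$, keeping the ports at its ends. The executions in the two graphs agree until $e$ is first taken. The new node must be visited with probability at least $1-\eta$, so $e$ is traversed in $G$ with at least that probability. Sum over $e$. ∎

## 5 Exploration of All Networks

We construct kernels $P_0,P_1,\dots$ such that $P_j$ is good at scale $k^j$ and one step of $P_j$ costs about $k^j$ moves. Once $k^j$ is close to $m$, a few steps of $P_j$ explore the graph.

Taking a power of $P_j$ is not enough: on a path, gaining a factor $k$ in scale takes $k^2$ steps. We therefore first add shortcuts to $P_j$, after which about $k$ steps suffice on every graph.

### 5.1 Presentation of the Algorithm

**Parameters.** The algorithm works in phases, indexed by an integer $b$ larger than a sufficiently large absolute constant. A phase uses an integer $h\ge6$ and an even integer $K$ such that
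$$K\ge b^3,\qquad (60h\log K)^h\le K,\qquad k:=K^{h-2}\le2^{b/4}. \tag{1}$$
In particular $k\ge K^4$ and $h\log K\le K^{1/6}$. We set $T=kK^8$, $M=5K^2$ and $N_j=k^j$.

**The Landmark Graph.** Suppose that $P=P_j$ is defined. Put $N=N_j$, $\kappa=NP$ and $p=K/N$.

The vertices of the random graph $\mathcal G$, called *landmarks*, form a Poisson process of intensity $p$ on $X$. Two landmarks on darts $x,y$ are adjacent with probability $1-e^{-\kappa(x,y)}$, independently for all pairs. Each landmark has an independent uniform label in $[0,1]$, and the ports at a landmark are ordered by the labels of its neighbours. We write $\mathcal G+x$ for this graph with one more landmark on $x$.

For $0\le i<h$, let $\mathrm{Sight}_i(a)$ be the set of vertices visited by Search, started at $a$, in its first $K^{i+3}-1$ moves. Two distinct vertices are *$i$-friends* if each belongs to the $\mathrm{Sight}_i$ of the other.

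**The Next Kernel.** A step of $Q_i$ from $x$ is defined as follows. Sample $\mathcal G+x$, and let $a$ be the added landmark. Select at most one landmark $a'\in\mathrm{Sight}_i(a)$, each with probability $K^{-(i+3)}$. Move to the dart of $a'$ if $a'$ is an $i$-friend of $a$, and stay at $x$ otherwise.

By (F3), for $y\ne x$,
$$Q_i(x,y)=p\,K^{-(i+3)}\Pr[\text{the two added landmarks of }\mathcal G+x+y\text{ are $i$-friends}]. \tag{2}$$
Hence $Q_i$ is a kernel.

A step of $Q$ is a step of $P$ with probability $1/4$, and a step of $Q_i$ with probability $1/(8K^i)$ for each $0\le i<h$. With the remaining probability, which is at least $1/2$, it stays put. Thus $Q$ is a positive semidefinite kernel. We define
$$R=\frac1{2T+1}\sum_{t=0}^{2T}Q^t,\qquad P_{j+1}=PRP .$$

**Ideal Probes.** To sample $\mathcal G$, the agent must decide whether its position is adjacent to a pebbled landmark. One step of $P$ ends on a given dart with probability at most $1/N$, which is too small. We therefore produce many possible destinations at once.

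An *ideal probe* from $x$ is a random list of darts.

- At level 0, it is a single dart drawn from $P_0(x,\cdot)$.
- At level $j+1$, draw $x_0$ from $P(x,\cdot)$ and continue with $2T$ steps $x_1,\dots,x_{2T}$ of $Q$. Concatenate independent ideal probes of level $j$ from $x_0,\dots,x_{2T}$.

All lists of a given level have the same length. The *weight* $\xi(y)$ of a dart in a list of level $j$ is $N_j$ times the fraction of entries equal to $y$. By induction,
$$\sum_y\xi(y)=N_j,\qquad \mathbb E\,\xi(y)=N_jP_j(x,y). \tag{3}$$

**Real Probes.** A *real probe* follows a closed route and designates some instants of it. The darts occupied at these instants form its list. It has its own pebbles, and it collects them before it ends. Other pebbles do not affect it, but the agent notes when it passes them. The agent thus learns $\xi(y)$ for every pebbled dart $y$.

Level 0 is immediate. A real probe of level $j+1$ follows the ideal definition using real probes of level $j$, and then retraces its route to $x$. To make a step of $P$, the agent runs a probe of level $j$ and walks to a uniformly random entry.

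To make a step of $Q_i$, the agent reveals only the part of $\mathcal G+x$ that it needs. It keeps a set $Y$ of discovered landmarks, each marked by a pebble, and a subset $O$ of *opened* landmarks, whose edges are all known. Initially $Y$ contains only the added landmark and $O$ is empty. It uses two procedures, in which all probes have level $j$.

> **Link**, run on a dart $z$. Set $Z_a=0$ for all $a\in Y$. Run a Poisson number of probes from $z$, with mean $M$. After each probe with $\xi(Y)\le M$, select at most one $a\in Y$, each with probability $\xi(a)/M$, and increase $Z_a$ by one.

> **Open$(a)$**, for $a\in Y\setminus O$ on the dart $x$.
> 1. Run Link on $x$. Join $a$ to every $a'\in Y\setminus(O\cup\{a\})$ with $Z_{a'}>0$.
> 2. Repeat the following a Poisson number of times, with mean $K$. Make a step of $P$ from $x$ to a dart $y$, and run Link on $y$. If $Z_{a'}=0$ for all $a'\in O$, then with probability $1/(1+Z_a)$ create a landmark on $y$, give it a pebble and a random label, and join it to $a$. Return to $x$.
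> 3. Add the new landmarks to $Y$, and add $a$ to $O$.

Every edge found comes with a route between its ends, which is part of a probe. The agent can therefore run Search in $\mathcal G+x$, opening each landmark when it first reaches it. It runs Search from $a$ and from the selected $a'$, collects the pebbles of $Y$, and goes to its destination.

A step of $Q_i$ is *abandoned* if one of its Poisson draws exceeds three times its mean. It is also abandoned if the current probe has already made $T/K^i$ steps of $Q_i$. The agent then collects the pebbles of that step and returns to the dart where the step began.

> **Algorithm 1.** For $b=b_0,2b_0,4b_0,\dots$, choose $h,K$ satisfying (1). For $j=0,1,\dots$, as long as $N_j\le2^b$, do the following.
> - *Sweep.* Make $k^4$ steps of $P_j$, then return to the starting dart.
> - *Test.* Repeat $K$ times: run a probe of level $j$ and choose a uniformly random entry $y$; put a pebble on $y$, retrace the probe to compute $\xi(y)$, and collect the pebble; if $\xi(y)>K$, halt.

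### 5.2 Correctness of the Kernels

In this subsection, $P$ is good at scale $N$, $kN\le2^b$ and $2m\ge4kN$. In particular $\kappa\le1$, and every row of $\kappa$ sums to $N$. No upper bound on $m$ is assumed.

We first show that $\mathcal G$ crosses any small region.

**Lemma 5.1.** *Let $X=A_0\sqcup W\sqcup A_1$, with $|A_0|,|A_1|\ge N/2$ and $|W|\le3kN$. With probability at least $3/4$, a path of $\mathcal G$ joins a landmark on $A_0$ to a landmark on $A_1$.*

*Proof.* Split the landmarks into independent Poisson processes: $L_0$ of intensity $K/(2N)$, and $L_1,\dots,L_{K/2}$ of intensity $1/N$ each. We use $1-e^{-u}\ge u/2$ for $u\in[0,1]$. By (F2), each $y$ satisfies $\Pr[\kappa(y,L_0)<2]\le e^{2-K/4}$. So with probability at least $9/10$,
$$\kappa(y,L_0)\ge2\quad\text{for all }y\in W.$$
Fix such an $L_0$.

Let $\mathcal G_t$ be the graph induced by $L_0\cup\dots\cup L_t$, with all landmarks on $A_0$ merged into one *terminal* and all those on $A_1$ into another. A *class* is a component of $\mathcal G_t$ that contains a terminal or a landmark of $L_0$. Condition on $\mathcal G_t$, and suppose that the terminals lie in different classes. We claim that each class $C$ is joined to another class in $\mathcal G_{t+1}$ with probability at least $1/4000$.

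Let $S$ consist of the darts $y\in W$ with $\kappa(y,L_0\cap C)\ge1$, together with $A_i$ if the corresponding terminal is in $C$. Call a landmark of $L_{t+1}$ *attached* in either of these cases:

- it lies on $S$, and is on $A_0\cup A_1$ or adjacent to $L_0\cap C$;
- it lies outside $S$, and is on $A_0\cup A_1$ or adjacent to $L_0\setminus C$.

Given their positions, the landmarks of $L_{t+1}$ are attached independently, each with probability at least $1/2$.

*Case 1: $|S|\ge N/2$.* The complement of $S$ contains $A_0$ or $A_1$, so (cut) gives $\kappa(S,X\setminus S)\ge N^2/128$. Let $Z$ count the edges between attached landmarks with one end on $S$ and one end outside $S$. Any such edge joins $C$ to another class. By (F3),
$$\mathbb EZ\ge N^{-2}\cdot\tfrac14\cdot\tfrac12\,\kappa(S,X\setminus S)\ge\tfrac1{1024}.$$
A landmark has on average at most one neighbour in $L_{t+1}$. Separating equal, incident and disjoint pairs of edges gives $\mathbb EZ^2\le3\,\mathbb EZ+(\mathbb EZ)^2$. Hence $\Pr[Z>0]\ge\mathbb EZ/(3+\mathbb EZ)\ge1/4000$.

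*Case 2: $|S|<N/2$.* Then $C$ contains no terminal, so it contains some $a\in L_0$. By (spread), $\kappa(a,X\setminus S)\ge N/2$. The number of attached neighbours of $a$ in $L_{t+1}$ outside $S$ is Poisson with mean at least $1/8$. Any of them joins $C$ to another class. This proves the claim.

As long as the terminals are separated, each round thus multiplies the expected number of classes by at most $1-1/8000$. Initially this expectation is at most $2+2kK$. So the terminals remain separated to the end with probability at most $(2+2kK)e^{-K/16000}\le1/10$. If they are connected, $\mathcal G$ contains the required path. ∎

The next lemma is deterministic. For a function $f$ on the vertices of a port-numbered graph, let
$$\mathcal E(f)=\sum_{a,a'\text{ adjacent}}(f(a)-f(a'))^2+\sum_{i=0}^{h-1}K^{-2i}\sum_{a,a'\ i\text{-friends}}(f(a)-f(a'))^2,$$
where the sums are over ordered pairs.

**Lemma 5.2.** *Let $U$ be a set of fewer than $K^h$ vertices, each of degree at most $3K$. If the component of a vertex $u$ is not contained in $U$, then some $w\notin U$ satisfies $|f(u)-f(w)|\le K\sqrt{\mathcal E(f)}$.*

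*Proof.* We work in the component of $u$, and write $E=\sqrt{\mathcal E(f)}$. For $0\le i\le h$, let $r_i(v)$ be the least $r$ such that $B(v,r)$ has at least $K^i$ vertices or is not contained in $U$. Each $r_i$ is 1-Lipschitz, and $0=r_0\le r_1\le\dots\le r_h<K^h$. Moreover, $r_h(v)$ is the distance from $v$ to the complement of $U$.

Suppose that $2\le d\le r_{i+1}(v)$. Then $B(v,d-1)$ lies in $U$ and has fewer than $K^{i+1}$ vertices, so $e(v,d)\le3K^{i+2}$. By Proposition 3.1 and (1),
$$B(v,d)\subseteq\mathrm{Sight}_i(v). \tag{4}$$

Put $s=20h\log K$. We prove by induction on $i$ that
$$\mathrm{dist}(v,w)\le r_i(v)\ \Longrightarrow\ |f(v)-f(w)|\le(3s)^iE. \tag{5}$$
The case $i=0$ is trivial. The case $i=h$ gives the lemma, since $(3s)^h\le K$.

Assume (5) for $i$, and let $\mathrm{dist}(v,w)\le r_{i+1}(v)$. Cut a shortest path from $v$ to $w$ into segments as follows. When the remaining length is $\rho\ge10$, take a segment of length $\ell=\lfloor\rho/5\rfloor$. When $\rho<10$, take single edges. This gives at most $s$ segments. It suffices to show that $f$ changes by at most $3(3s)^iE$ along each of them. Along a single edge it changes by at most $E$.

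Consider a segment from $a$ to $a'$ of length $\ell\ge2$. By the Lipschitz property, $r_{i+1}(a)\ge\rho\ge5\ell$. If $r_i(a)\ge\ell$ or $r_i(a')\ge\ell$, apply (5).

Otherwise $r_i(a)<r_{i+1}(a)$ and $r_i(a')<r_{i+1}(a')$. The balls $F=B(a,r_i(a))$ and $F'=B(a',r_i(a'))$ therefore lie in $U$, and each has at least $K^i$ vertices. Any $x\in F$ and $x'\in F'$ are at distance at most $3\ell$, and both have $r_{i+1}\ge3\ell$. By (4), they are equal or $i$-friends.

There are at least $K^{2i}$ such pairs, so one of them has $|f(x)-f(x')|\le E$. Applying (5) to $(a,x)$ and to $(a',x')$ gives $|f(a)-f(a')|\le(2(3s)^i+1)E\le3(3s)^iE$. ∎

Together these lemmas give an energy bound for $Q$ that does not lose a factor $k$.

**Lemma 5.3.** *Let $f:X\to[0,1]$ be equal to $0$ on at least $N/2$ darts, equal to $1$ on at least $N/2$ darts, and strictly between on at most $3kN$ darts. Then $\mathcal D_Q(f)\ge N/K^7$.*

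*Proof.* Extend $f$ to the landmarks, and let $U$ be the set of landmarks with $0<f<1$. We have $\mathbb E|U|\le3kK=3K^{h-1}$. By (F3) and (F1), the expected number of landmarks of $U$ with degree above $3K$ is at most $3kKe^{-K}$. So with probability at least $1/2$, the set $U$ satisfies the hypothesis of Lemma 5.2 and the path of Lemma 5.1 exists.

In that event $\mathcal E(f)\ge1/(9K^2)$. Otherwise, by Lemma 5.2, the value of $f$ at each vertex of the path would be at distance less than $1/3$ from $\{0,1\}$. Some edge of the path would then change $f$ by more than $1/3$, giving $\mathcal E(f)>1/9$, a contradiction.

On the other hand, (F3) and (2) give
$$\mathbb E\,\mathcal E(f)\le2pK\,\mathcal D_P(f)+\sum_{i<h}2pK^{3-i}\,\mathcal D_{Q_i}(f)\le16pK^3\,\mathcal D_Q(f).$$
Since $p=K/N$, we obtain $\mathcal D_Q(f)\ge N/(288K^6)\ge N/K^7$. ∎

**Proposition 5.4.** *The kernel $P'=PRP$ is good at scale $kN$.*

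*Proof.* Since $R$ is positive semidefinite, so is $P'$. Let $\bar R=(I+T(I-Q))^{-1}$. For $q\in[0,1]$ and $0\le t\le2T$, convexity in $t$ gives $q^t\le1-t(1-q^{2T+1})/(2T+1)$. Averaging over $t$ yields
$$\big(1+T(1-q)\big)\cdot\frac1{2T+1}\sum_{t=0}^{2T}q^t\le1 .$$
Hence $R\preceq\bar R$.

*Spread.* We claim that for all $f$ and $x$,
$$(Pf)(x)^2\le\frac{\|f\|^2+T\,\mathcal D_Q(f)}{kN}. \tag{6}$$
We may assume $f\ge0$. Let $\theta$ be the $\lceil N/2\rceil$-th largest value of $f$, let $\theta'$ be the $(3kN+1)$-th largest, and let $g=(f-\theta)^+$. Then $Pf\le\theta'+(\theta-\theta')+Pg$. We bound the three terms.

- Clearly $\theta'^2\le\|f\|^2/(3kN)$.
- If $\theta>\theta'$, apply Lemma 5.3 to $(f-\theta')/(\theta-\theta')$ truncated to $[0,1]$. This is allowed because $2m\ge4kN$. It gives $(\theta-\theta')^2\le K^7\mathcal D_Q(f)/N$.
- The support of $g$ has fewer than $N/2$ darts, so (spread) gives $\langle g,Pg\rangle\le\|g\|^2/2$. Hence $(Pg)(x)^2\le\|g\|^2/N\le2\mathcal D_P(g)/N\le8\mathcal D_Q(f)/N$.

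Since $T\ge3k(K^7+8)$, inequality (6) follows.

Now take $\pi=P(x,\cdot)$ and $f=\bar R\pi$. Both $(Pf)(x)$ and $\|f\|^2+T\mathcal D_Q(f)$ are equal to $\langle\pi,\bar R\pi\rangle$. So (6) gives $P'(x,x)\le\langle\pi,\bar R\pi\rangle\le1/(kN)$. The largest entry of a positive semidefinite matrix is on its diagonal, which proves (spread).

*Cut.* Let $|S|,|X\setminus S|\ge kN/2$, and suppose that $\Phi=P'(S,X\setminus S)<kN/128$. Put $g=P\mathbf 1_S$ and $f=\bar Rg$, so that $g-f=T(I-Q)f$. Using $R\preceq\bar R$ and $(I-P)^2\preceq I-P^2$, we get
$$\begin{aligned}\Phi=|S|-\langle g,Rg\rangle&\ge\big(|S|-\|g\|^2\big)+\langle g,g-f\rangle\\&\ge\|\mathbf 1_S-g\|^2+\|g-f\|^2+T\,\mathcal D_Q(f).\end{aligned}$$
Thus $\|\mathbf 1_S-f\|^2\le2\Phi$, and $|f-\mathbf 1_S|>1/4$ holds on at most $32\Phi<kN/4$ darts. Lemma 5.3 therefore applies to $2f-\frac12$ truncated to $[0,1]$. It gives $\Phi\ge T\mathcal D_Q(f)\ge TN/(4K^7)=kNK/4$, a contradiction. ∎

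### 5.3 Correctness of the Algorithm

Fix a phase, and let $j^*$ be the least $j\ge0$ with $2m<4N_{j+1}$. Call a level $j$ *valid* if $j\le j^*$ and $N_j\le2^b$. By Proposition 5.4, $P_j$ is good at scale $N_j$ for every valid $j$.

Let $\delta_j$ be the least number that bounds, for every starting dart, both of the following:

- the probability that an ideal probe of level $j$ has $\max_y\xi(y)>K$;
- the total variation distance between the lists of the real and the ideal probe of level $j$.

We have $\delta_0=0$. In the next two lemmas, level $j+1$ is valid, and $P=P_j$, $N=N_j$.

**Lemma 5.5.** *An ideal probe of level $j+1$ gives some dart a weight above $K$ with probability at most $(2T+1)\delta_j+kN2^{-K/6}$.*

*Proof.* The weight function is $\frac k{2T+1}\sum_t\xi_t$, where $\xi_t$ belongs to the probe from $x_t$. Replace $\xi_t$ by zero whenever $\max\xi_t>K$. This changes something with probability at most $(2T+1)\delta_j$. For a fixed dart $y$, the weight is now a sum $\Sigma_y$ of increments that are at most 1.

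From any time on, and whatever the past, the expected sum of the remaining increments is at most 2. Indeed, the positions before the next step of $P$ number at most 4 on average, and each contributes at most $k/(2T+1)$ in expectation. If that step starts at $z$, the positions after it contribute at most $kN\,P_{j+1}(z,y)\le1$.

So the remaining sum reaches 4 with conditional probability at most $1/2$. Apply this repeatedly, starting when the sum first reaches 1 and allowing an overshoot of 1 each time. We get
$$\Pr[\Sigma_y\ge2+5r]\le2^{-r}\Pr[\Sigma_y\ge1]\le2^{-r}\,\mathbb E\Sigma_y .$$
Take $r=\lfloor(K-2)/5\rfloor$ and sum over $y$, using $\sum_y\mathbb E\Sigma_y\le kN$. ∎

**Lemma 5.6.** *From any dart, the destination of a real step of $Q_i$ is within total variation distance $2^{O(b)}(\delta_j+e^{-K})$ of $Q_i(x,\cdot)$, if the limit on the number of such steps is ignored.*

*Proof.* A step opens at most $2K^{i+3}$ landmarks. Because the Poisson draws are capped, $|Y|$ and the numbers of draws and probes are all $2^{O(b)}$. By (F1), the caps cost $2^{O(b)}e^{-K}$ in total variation. Replacing real probes by ideal ones costs $2^{O(b)}\delta_j$.

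*An exact Link gives the exact law.* Call Link *exact* if, on a dart $z$, it returns independent Poisson variables $Z_a$ with means $\kappa(z,a)$.

Consider revealing $\mathcal G+x$ by successive openings. Given all that has been revealed, the undiscovered landmarks form a Poisson process of intensity $p\,e^{-\kappa(y,O)}$. The pairs of unopened landmarks are still adjacent independently, with their original probabilities. This follows from thinning, by induction on the number of openings. Hence the new neighbours of the next opened landmark $a$ form a Poisson process of intensity
$$p\,e^{-\kappa(y,O)}\big(1-e^{-\kappa(a,y)}\big). \tag{7}$$

With an exact Link, the first line of Open gives the correct edges to discovered landmarks. The second line proposes darts with intensity $KP(a,y)=p\,\kappa(a,y)$. A Poisson variable $Z$ of mean $\mu$ has $\mathbb E[1/(1+Z)]=(1-e^{-\mu})/\mu$. So the accepted darts have intensity (7), and the step has exactly the law $Q_i(x,\cdot)$.

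*Link is almost exact.* With ideal probes and no cap, Link returns independent Poisson variables with means $\mathbb E[\xi(a);\,\xi(Y)\le M]$. By (3) and (F4), its distance from an exact Link on $z$ is at most
$$N|Y|\Pr[\xi_z(Y)>M], \tag{8}$$
where $\xi_z$ is the weight of a fresh ideal probe from $z$.

We couple the calls one at a time, so it suffices to bound (8) along the exact process. Stop that process just before any opening that would discover more than $3K$ landmarks, and let $Y^*$ be its final set of landmarks. Every call made under the caps has $Y\subseteq Y^*$. The probability in (8) is then at most $\delta_j+\Psi$, where
$$\Psi=\sum_{z\in X}\Pr\big[\max\xi_z\le K\text{ and }\xi_z(Y^*)>M\ \big|\ Y^*\big]$$
and the $\xi_z$ are independent of the process.

Fix a weight function $\xi$ with $\max\xi\le K$. At the first moment when $\xi(Y)\ge1$, we have $\xi(Y)\le1+3K^2$. If $\xi(Y^*)>M$, the landmarks still undiscovered at that moment have total weight at least $K^2+2K$. They form a Poisson process of intensity at most $p$. By (F2) with $g=\xi/K$, this has conditional probability at most $e^{2pN/K}e^{-K-2}=e^{-K}$. Therefore
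$$\Pr[\xi(Y^*)>M]\le e^{-K}\Pr[\xi(Y^*)\ge1]\le e^{-K}\,\mathbb E\,\xi(Y^*).$$
Average over $\xi=\xi_z$ and sum over $z$. By the symmetry of $P$, $\sum_z\mathbb E\,\xi_z(y)=N$ for every $y$. Hence $\mathbb E\Psi\le e^{-K}N\,\mathbb E|Y^*|=2^{O(b)}e^{-K}$. Summing (8) over all calls proves the lemma. ∎

**Corollary 5.7.** *Every valid level $j$ has $\delta_j\le2^{-K/7}$.*

*Proof.* In a probe of level $j+1$, the number of steps of $Q_i$ is binomial with mean $T/(4K^i)\ge K$. By (F1), its limit is exceeded with probability at most $e^{-K}$. The probe consists of $2^{O(b)}$ steps and probes of level $j$. Lemmas 5.5 and 5.6 thus give $\delta_{j+1}\le2^{O(b)}(\delta_j+2^{-K/6})$. Since $j\le b$, we get $\delta_j\le2^{O(b^2)-K/6}$. The claim follows from $K\ge b^3$. ∎

**Proposition 5.8.** *In phase $b$, with probability at least $1-2^{-b}$:*

1. *the agent does not halt at any level $j\le j^*$;*
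2. *if it reaches level $j^*$, the sweep of that level visits every dart;*
3. *if it reaches level $j^*+2$, it halts there.*

*Proof.* (1) Every level $j\le j^*$ that is executed is valid. Each repetition of its test halts with probability at most $2\delta_j$, and there are at most $(b+1)K$ repetitions in all.

(2) Let $P=P_{j^*}$ and $N=N_{j^*}$, so that $m<2kN$. Replacing the probes of the sweep by ideal ones costs $k^4\delta_{j^*}$.

Every set $S$ with $|S|\le m$ has $P(S,X\setminus S)\ge|S|/(256k)$. This follows from (spread) if $|S|<N/2$, and from (cut) otherwise. By Cheeger's inequality [LPW17], the spectral gap of $P$ is at least $2^{-17}k^{-2}$. As $P$ is positive semidefinite and $m\le2^{O(b)}$, we get $P^t(x,y)\ge1/(4m)$ for $t=k^2K$ and all $x,y$.

Cut the sweep into blocks of $t$ steps, and fix a dart $y$. Given the past before a block, the last probe of that block has $\mathbb E\,\xi(y)\ge N/(4m)\ge1/(8k)$. On the other hand,
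$$\mathbb E\,\xi(y)\le K\Pr[\xi(y)>0]+N\delta_{j^*}.$$
So this probe visits $y$ with probability at least $1/(9kK)$. There are at least $kK^2$ blocks. Hence some dart is missed with probability at most $2m\,e^{-K/9}$.

(3) At level $j=j^*+2$ we have $N_j>km/2\ge4mK$. In any list, the darts of weight at most $K$ have total weight at most $2mK\le N_j/2$. Each repetition of the test therefore halts with probability at least $1/2$, whatever the law of the probe. All $K$ repetitions fail to halt with probability at most $2^{-K}$.

By Corollary 5.7 and (1), these error probabilities add up to at most $2^{-b}$. ∎

## 6 Complexity of the Exploration

The cost of a real probe is bounded in every execution, whether or not its level is valid.

**Lemma 6.1.** *A real probe of level $j$ uses at most $jK^{h+4}$ pebbles. Its route has length at most*
$$\tau_j=2(kK^{15})^j=2N_j^{1+15/(h-2)}.$$

*Proof.* The case $j=0$ is clear. Consider a step of $Q_i$ within a probe of level $j+1$. Each opening runs $O(KM)=O(K^3)$ probes of level $j$, and each edge of the landmark graph is a route of length at most $\tau_j$. There are $O(K^{i+3})$ openings and moves of Search.

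The step creates at most $1+6K^{i+4}\le K^{h+4}$ landmarks. Their pebbles are collected by touring a spanning tree of the discovered graph. So the whole step has length $O(K^{i+6})\tau_j$.

A probe makes at most $T/K^i$ such steps for each $i$, and $O(T)$ other calls to level $j$. Including the return, its length is $O(hTK^6)\tau_j\le kK^{15}\tau_j$. At any time, at most one step per level has pebbles on the network. ∎

*Proof of Theorem 1.* For part 1, take $h=4+\lceil30/\varepsilon\rceil$ and $K=b^3$. For part 2, take $h=\lceil b^{1/3}\rceil$ and $K=2^{\lceil\sqrt b\rceil}$. In both cases (1) holds for all large even $b$. Choose $b_0$ even and large enough for this, and such that $2^{1-b_0}\le\eta$.

With probability at least $1-\eta$, the conclusions of Proposition 5.8 hold in all phases. Assume that they do. The agent can then halt only after a sweep that has visited every dart, and hence every node.

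Every level executed satisfies $N_j\le N_{j^*+2}\le k^2m$. Since $k^2\le2^{b/2}$, a phase with $b\ge2\log m$ does not end before level $j^*+2$. The agent therefore halts in a phase with $b\le\max(b_0,4\log m)$.

The sweep and the test of level $j$ cost $O(k^4\tau_j)$ moves. By Lemma 6.1, phase $b$ thus costs
$$O\Big(k^6\,m\cdot\min(k^2m,\,2^b)^{15/(h-2)}\Big)$$
moves and uses at most $bK^{h+4}+1$ pebbles.

In part 1, $k$ and $K^{h+4}$ are $b^{O(1/\varepsilon)}$, and $15/(h-2)\le\varepsilon/2$. In part 2, $k$ and $K^{h+4}$ are $2^{O(b^{5/6})}$, and $2^{15b/(h-2)}=2^{O(b^{2/3})}$. Summing over the $O(\log b)$ phases gives the stated bounds. ∎

## 7 Conclusion

With polylogarithmically many pebbles, a randomized agent explores every anonymous network and halts, almost as fast as if the nodes had names. No global information and no topological condition are needed. The agent succeeds without a map, because it only ever identifies a few landmarks at each scale.

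Several questions remain. We do not know whether a number of pebbles depending only on $\varepsilon$ suffices. The main obstacle in our proof is that Link is only approximately exact, and its error must stay small through all the levels. We also do not know whether $m\,(\log m)^{O(1)}$ moves can be achieved with polylog pebbles. Finally, for binoculars alone, the question in [CGN15] of describing the networks explorable in linear time is not settled here.
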